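\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]
\newcommand\p{\bm{p}}
\newcommand\q{\bm{q}}
\newcommand\kk{\bm{k}}
\newcommand\G{\mathcal{G}}
\newcommand\Is{I_\mathrm{spin}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Exact results for mesoscopic spin transport between strongly interacting Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the tunneling spin current between two oppositely polarized Fermi gases near a Feshbach resonance, which was previously computed in a many-body $T$-matrix approximation.
For fully polarized reservoirs, we continue the inverse scattering length $1/a$ to complex values and bound all processes omitted in that approximation.
This gives a sum rule at any density and any nonzero temperature: the change of the current due to Fermi polarons integrates to zero across the resonance.
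We also prove that the current averaged over a sufficiently wide Lorentzian window around unitarity exceeds its ideal-gas value, and we determine the leading excess.
For nondegenerate gases, we obtain the leading interaction correction in closed form at arbitrary bias and scattering length.
At fixed chemical potentials it is odd in $1/a$, so that enhancement turns into suppression precisely at unitarity.
At fixed density it lowers the zero-bias conductance for every scattering length.
\end{abstract}

\maketitle

\section{\label{sec:introduction}Introduction}

Ultracold Fermi gases near a Feshbach resonance are described by a Hamiltonian with a single interaction parameter, the $s$-wave scattering length $a$.
They are therefore well suited to testing theories of transport in strongly correlated matter.
Two-terminal devices have been built from these gases~\cite{Krinner:2017}, and the spin conductance of an atomic point contact has been measured as a function of the interaction~\cite{Krinner:2016}.

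Sekino, Tajima, and Uchino~\cite{Sekino:2020} studied the tunneling spin current between two reservoirs of opposite polarization.
Using the extended $T$-matrix approximation (ETMA), they found numerically that the current is suppressed at small bias and enhanced at large bias, and they traced these effects to the pseudogap and to Fermi polarons, respectively.
Later work added multiparticle tunneling~\cite{Tajima:2022} and treated repulsive gases in the mean-field and random-phase approximations~\cite{Zhang:2023}.
To our knowledge, no controlled result for this current near the resonance has been given.

The difficulty is that the current depends on the real-frequency spectrum at all momenta.
For the polaron, the $T$-matrix approximation keeps one particle-hole pair~\cite{Chevy:2006,Combescot:2007,Liu:2019}.
Its accuracy for the ground state has been explained by a near cancellation among states with more pairs~\cite{Combescot:2008}.
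Hu, Wang, and Liu derived an exact hierarchy for the spectrum at finite temperature~\cite{Hu:2024}, but it has to be truncated in practice, and diagrammatic Monte Carlo spectra require numerical analytic continuation~\cite{Goulko:2016}.
Controlled information on single-particle spectra comes from the virial expansion~\cite{Hu:2010,Sun:2015,Mulkerin:2019} and from the operator product expansion with its frequency sum rules~\cite{Nishida:2012,Gubler:2015}.

In this paper, we study the current of Ref.~\cite{Sekino:2020} without truncating the many-body problem.
The state of a fully polarized reservoir does not depend on $a$.
As a result, the current averaged over $1/a$ with a Lorentzian weight is given by a single Green's function at complex $a$, where the error of the $T$-matrix approximation can be bounded.
From this bound we obtain a sum rule and a proof of the polaronic enhancement on average, both valid in the degenerate regime.
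We also evaluate the two-body contribution to the density of states (DOS) in closed form, which fixes the second virial coefficient of the current at any bias.

Two of our tools come from mathematical physics.
Integrating a resolvent over a coupling constant is known as spectral averaging~\cite{Birman:1975,Simon:1986}.
The Birman-Schwinger operator of the Fermi polaron has been used to bound its ground-state energy in two dimensions~\cite{Griesemer:2019,Mitrouskas:2020}.
Here we apply both to a transport observable in three dimensions at finite temperature.

Section~\ref{sec:formalism} defines the model and the average over the resonance.
The results are stated and discussed in Sec.~\ref{sec:result}, and Sec.~\ref{sec:conclusion} summarizes them together with their limitations.
The appendices contain the derivations.
We use $\hbar=k_B=1$, $\epsilon_{\p}=p^2/2m$, and $\sum_{\p}=\int d^3p/(2\pi)^3$.

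\section{\label{sec:formalism}Formalism}

We adopt the model of Ref.~\cite{Sekino:2020}.
The reservoirs $j=L,R$ and the point contact are described by
\begin{subequations}
\begin{align}
H_j&=\sum_{\p,\sigma}\epsilon_{\p}c^\dagger_{\p\sigma j}c_{\p\sigma j}
-U\sum_{\bm P,\kk,\kk'}c^\dagger_{\kk\uparrow j}c^\dagger_{\bm P-\kk\downarrow j}c_{\bm P-\kk'\downarrow j}c_{\kk'\uparrow j},\\
H_T&=t\sum_{\p,\p',\sigma}c^\dagger_{\p\sigma R}c_{\p'\sigma L}+\mathrm{H.c.},
\end{align}
\end{subequations}
where $1/U=\sum_{k<\Lambda}m/k^2-m/(4\pi a)$ and the cutoff $\Lambda$ is sent to infinity.
The majority component ($+$) is $\uparrow$ on the left and $\downarrow$ on the right, and the other component is the minority ($-$).
Their chemical potentials are $\mu_\pm=\mu\pm h$, and their fugacities at the common temperature $T>0$ are $z_\pm=e^{\mu_\pm/T}$.

We measure the energy $E$ from the bottom of the free band.
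To order $t^2$, the spin current is~\cite{Sekino:2020}
\begin{align}\label{eq:I}
\Is=4\pi t^2\int dE\,\rho_+(E)\rho_-(E)\,[f_+(E)-f_-(E)],
\end{align}
where $\rho_\pm$ are the exact DOSs of an isolated reservoir and $f_\pm(E)=1/(e^{E/T}/z_\pm+1)$.
We denote by $I_0$ the current of the ideal gas at the same $T$ and $\mu_\pm$, for which both DOSs equal $\rho_0(E)=m\sqrt{2mE}\,\theta(E)/(2\pi^2)$.

Full polarization is the limit $z_-\to0$ at fixed $z_+$.
The majority is then an ideal gas with occupations $n_{\q}=f_+(\epsilon_{\q})$ and density $n=\sum_{\q}n_{\q}$, and
\begin{align}\label{eq:Ipol}
\Is=4\pi t^2\int_0^\infty dE\,\rho_0(E)f_+(E)\rho_-(E).
\end{align}
Here $\rho_-(E)=-\pi^{-1}\sum_{\p}\im\G(\p,E+i0)$, and
\begin{align}
\G(\p,E)=\frac{1}{E-\epsilon_{\p}-\Sigma(\p,E)}
\end{align}
is the Green's function of one minority atom.
We consider it at $\eta=\im E>0$ and write $\G_0=1/(E-\epsilon_{\p})$.
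As usual, the existence of the limit $\Lambda\to\infty$ of $\G$ at real $a$ is taken as part of the definition of the model.
No further assumption is needed for the fully polarized case.

We now replace $1/a$ by the complex variable $v=v_0+iy$ with $y>0$.
In Appendix~\ref{app:sigma} we show that, at any cutoff,
\begin{align}\label{eq:Sigma}
\Sigma(\p,E)=\langle\xi|\Bigl(\frac{mv}{4\pi}+\Phi\Bigr)^{-1}|\xi\rangle,
\qquad \langle\xi|\xi\rangle\le n,\qquad \im\Phi\ge0,
\end{align}
where the vector $|\xi\rangle$ and the operator $\Phi$ are independent of $v$.
It follows that
\begin{align}\label{eq:gamma}
\im\Sigma\le0,\qquad |\G|\le\frac1\eta,\qquad |\Sigma|\le\gamma\equiv\frac{4\pi n}{my}.
\end{align}
For a quantity $X$ that depends on the real inverse scattering length $v'$, we define
\begin{align}\label{eq:average}
\overline{X}=\int_{-\infty}^\infty\frac{dv'}{\pi}\,\frac{y}{(v'-v_0)^2+y^2}\,X(v').
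\end{align}
Since $\G$ is bounded and analytic in the upper half of the $v$ plane, Poisson's formula gives
\begin{align}\label{eq:Poisson}
\overline{\G}=\G\big|_{1/a\,=\,v_0+iy}.
\end{align}
This identity survives the limit $\Lambda\to\infty$ by dominated convergence.
The complex scattering length is only a means of calculation: $\overline{I}_\mathrm{spin}$ is the physical current, recorded around $1/a=v_0$ with resolution $y$.

\section{\label{sec:result}Result}

We begin with fully polarized reservoirs.
In this limit the ETMA self-energy reduces to
\begin{align}\label{eq:SigmaT}
\Sigma_T=\sum_{\q}n_{\q}\Gamma_{\q},\qquad
\frac1{\Gamma_{\q}}=\frac{mv}{4\pi}+\Pi_{\q},\qquad
\Pi_{\q}=-\sum_{\kk}\Bigl[\frac{m}{k^2}+\frac{1-n_{\kk}}{\Delta_{\kk\q}}\Bigr],
\end{align}
with $\Delta_{\kk\q}=E+\epsilon_{\q}-\epsilon_{\kk}-\epsilon_{\p+\q-\kk}$.
The exact self-energy satisfies (see Appendix~\ref{app:sigma})
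\begin{align}\label{eq:error}
|\Sigma-\Sigma_T|\le\frac{\gamma}{\eta}\,|\im\Sigma_T|.
\end{align}
This inequality accounts for any number of particle-hole pairs, and it holds at every momentum, density, and temperature.

The second ingredient is the part $\rho_1$ of the minority DOS that is linear in the occupations $n_{\q}$.
It describes scattering on a single majority atom to all orders in $a$.
For $E=k^2/2m>0$, we find (see Appendix~\ref{app:DOS})
\begin{align}\label{eq:rho1}
\rho_1(E)=-\frac{8m}{\pi ak}\sum_{\q}\frac{n_{\q}}{(D+k)^2-q^2},
\qquad D=\sqrt{2k^2+2q^2+4/a^2}.
\end{align}
The denominator is positive and even in $1/a$.
Hence $\rho_1(E)$ is odd in $1/a$, positive for $a<0$, and zero at unitarity.
The interaction does add states at unitarity, with total weight $(2-4/\pi)n$ at this order.
However, they all lie at $E<0$, where the other reservoir has no atoms to supply.
The two-body contribution to the current,
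\begin{align}\label{eq:I1}
I_1=4\pi t^2\int_0^\infty dE\,\rho_0(E)f_+(E)\rho_1(E),
\end{align}
is likewise odd in $1/a$.

We can now state our main result, which is proved in Appendix~\ref{app:current}.
Let $z_0\ge1$ be arbitrary.
For all $z_+\le z_0$, all $v_0$, and all $y$ such that $\gamma\le T/2$, the exact current~(\ref{eq:Ipol}) obeys
\begin{subequations}\label{eq:main}
\begin{align}
\overline{I}_\mathrm{spin}&=I_0+\overline{I}_1-\frac{m^3t^2f_+(0)}{4\pi^3}\,\re\bigl(\Sigma_H^2\bigr)\ln\frac{T}{\gamma}+\mathcal{R},\\
|\mathcal{R}|&\le C\,m^3t^2z_+\gamma^2\Bigl(1+\delta\ln\frac{T}{\gamma}\Bigr),\label{eq:R}
\end{align}
\end{subequations}
where $\Sigma_H=4\pi n/(mv)$, $\delta=\min(1,\sqrt{mT}/y)$, and $C$ depends only on $z_0$.
Because $z_0$ may be large, degenerate gases are included.
The proof applies equally to $\Sigma_T$, so the averaged ETMA current differs from the exact one by at most twice the bound~(\ref{eq:R}).

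Let us center the window at unitarity, $v_0=0$.
Then $\overline{I}_1=0$ and $\Sigma_H^2=-\gamma^2$.
At fixed $n$ and $T$, the product $\delta\ln(T/\gamma)$ vanishes as $y\to\infty$.
Multiplying Eq.~(\ref{eq:main}) by $\pi y$, we obtain
\begin{align}\label{eq:S}
\int_{-\infty}^\infty dv'\,\frac{y^2}{v'^2+y^2}\,[\Is(v')-I_0]
=\frac{4mt^2n^2f_+(0)}{y}\Bigl[\ln\frac{mTy}{4\pi n}+O(1)\Bigr].
\end{align}
This relation has two consequences.

First, its right-hand side tends to zero, which gives the sum rule
\begin{align}\label{eq:sumrule}
\int_{-\infty}^\infty d(1/a)\,[\Is-I_0]=0
\end{align}
at any density and any $T>0$.
The integral is defined as the limit $y\to\infty$ of Eq.~(\ref{eq:S}), a symmetric prescription in which the mean-field tails proportional to $a$ cancel.
Reference~\cite{Sekino:2020} found an enhancement at large bias that weakens toward the side $a>0$.
Equation~(\ref{eq:sumrule}) shows that, at full polarization, any enhancement is exactly compensated by a suppression at other couplings.

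Second, the right-hand side of Eq.~(\ref{eq:S}) approaches zero from above.
Therefore
\begin{align}\label{eq:enhance}
\overline{I}_\mathrm{spin}>I_0\qquad\text{for $v_0=0$ and all sufficiently large $y$}.
\end{align}
This establishes the polaronic enhancement, in the averaged sense, without approximation.
The linear mean-field shift and the whole two-body term cancel in the symmetric window, so the excess involves at least two majority atoms.
Equations~(\ref{eq:sumrule}) and (\ref{eq:enhance}) also imply that $\Is(1/a)+\Is(-1/a)-2I_0$ takes both signs.
It is positive somewhere by Eq.~(\ref{eq:enhance}), and if it were nowhere negative, the left-hand side of Eq.~(\ref{eq:S}) would increase with $y$ and could not tend to zero.

We next turn to arbitrary bias in the nondegenerate regime, where $z_\pm\to0$ at fixed $x=1/(a\sqrt{mT})$.
Through second order in the fugacities, Eq.~(\ref{eq:I}) becomes (see Appendix~\ref{app:virial})
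\begin{align}\label{eq:virial}
\Is=\frac{2m^3t^2T^2}{\pi^3}(z_+-z_-)\Bigl\{1+(z_++z_-)\Bigl[\kappa(x)-\frac14\Bigr]+\cdots\Bigr\}.
\end{align}
The term $-1/4$ is that of the ideal gas, and the interaction enters through
\begin{align}\label{eq:kappa}
\kappa(x)=-\mathrm{sgn}(x)\Bigl[\mathcal{E}\bigl(\sqrt2|x|\bigr)+\sqrt\pi\,|x|\,\mathcal{E}(|x|)-1\Bigr],
\qquad \mathcal{E}(s)=e^{s^2}\mathrm{erfc}(s).
\end{align}
This function is odd and has the sign of $-a$.
It behaves as $-(\sqrt\pi-\sqrt{8/\pi})\,x$ near unitarity and approaches the mean-field value $-1/(\sqrt{2\pi}\,x)$ for $|x|\gg1$.
At this order, the current at given chemical potentials changes from enhanced to suppressed exactly at $1/a=0$, whatever the bias.
It equals the ideal-gas current at the coupling where the scattering cross section is largest.

The coefficients in Eq.~(\ref{eq:virial}) are exact, but for general bias we have not bounded the omitted terms.
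For full polarization, Eq.~(\ref{eq:main}) supplies a bound.
With $y=\sqrt{mT}\,z_+^{1/4}$, the window shrinks to a point as $z_+\to0$, while $(\overline{I}_\mathrm{spin}-I_0-\overline{I}_1)/I_0=O(z_+^{3/2}\ln z_+^{-1})$.
Thus $\overline{I}_\mathrm{spin}/I_0=1+z_+\kappa+o(z_+)$.

Finally, we consider the zero-bias conductance $G_\mathrm{spin}=\lim_{h\to0}\Is/(2h)$ at a fixed total density $n_0$ in each reservoir.
With $\lambda=\sqrt{2\pi/(mT)}$ and $z=z_\pm$, the equation of state is~\cite{Beth:1937,Ho:2004}
\begin{align}
\tfrac12 n_0\lambda^3=z+2\bigl(\Delta b_2-2^{-5/2}\bigr)z^2+\cdots,\qquad \Delta b_2(x)=\mathcal{E}(-x)/\sqrt2 .
\end{align}
Eliminating $z$ from Eq.~(\ref{eq:virial}) and dividing by the ideal-gas conductance at the same $n_0$ and $T$, we find
\begin{align}\label{eq:G}
\frac{G_\mathrm{spin}}{G_\mathrm{spin}^\mathrm{ideal}}=1-[\Delta b_2(x)-\kappa(x)]\,n_0\lambda^3+\cdots .
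\end{align}
Appendix~\ref{app:virial} shows that $\Delta b_2-\kappa>0$ for every $x$, so the leading correction always lowers the conductance.
At unitarity the ratio is $1-n_0\lambda^3/\sqrt2$.
This reduction comes entirely from the shift of the chemical potential, since the DOS at $E>0$ is unchanged.
A conductance below that of the ideal gas of equal density is therefore not by itself evidence of a pseudogap.
The comparison at equal chemical potential is more selective, because at unitarity it has no two-body background.

\section{\label{sec:conclusion}Conclusion}

We have obtained exact results for the spin current that Ref.~\cite{Sekino:2020} computed in the ETMA.
For fully polarized reservoirs, Eq.~(\ref{eq:main}) gives the current averaged over the resonance with a bound on all remaining many-body corrections.
It implies the sum rule~(\ref{eq:sumrule}) and the enhancement~(\ref{eq:enhance}) at any density and nonzero temperature.
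For nondegenerate gases, Eqs.~(\ref{eq:virial}) and (\ref{eq:G}) give the leading interaction effect at all couplings.

Several questions remain open.
We have not evaluated the constant $C$, and so we do not know how wide the window in Eq.~(\ref{eq:enhance}) has to be.
We have not proved an enhancement at the single point $1/a=0$ in the degenerate gas.
The pseudogap regime near the superfluid transition is also outside our method, because the equilibrium state of a partially polarized gas depends on $a$.
All results are of leading order in the tunneling amplitude.

The same approach applies to polaron spectroscopy.
Equations~(\ref{eq:SigmaT}) and (\ref{eq:error}) give $iy\Sigma\to4\pi n/m$ for $v=iy\to i\infty$.
Combined with Eq.~(\ref{eq:Poisson}), this yields
\begin{align}
\int_{-\infty}^\infty d(1/a)\,[\G(\p,E)-\G_0(\p,E)]=-\frac{4\pi^2 i\,n}{m(E-\epsilon_{\p})^2}\qquad(\im E>0),
\end{align}
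with the same prescription as in Eq.~(\ref{eq:sumrule}).
The right-hand side does not depend on temperature.
It could be tested with radio-frequency injection spectra recorded across a broad resonance.

\appendix

\section{\label{app:sigma}Exact self-energy and error bound}

We set $m=1$ in all appendices.
We first keep the cutoff finite and impose it on the momentum of the majority atom.
The thermal majority gas is represented as the vacuum $|0\rangle$ of independent particle and hole fermions, $c_{\kk}=\sqrt{1-n_{\kk}}\,\alpha_{\kk}+\sqrt{n_{\kk}}\,\beta^\dagger_{\kk}$~\cite{Araki:1964}.
The minority atom is eliminated by momentum conservation~\cite{Lee:1953}.
In infinite volume this gives
\begin{align}
\G=\langle0|(E-H_0+U\psi^\dagger\psi)^{-1}|0\rangle,\qquad
H_0=\frac12\Bigl(\p-\sum_{\kk}\kk N_{\kk}\Bigr)^2+\sum_{\kk}\epsilon_{\kk}N_{\kk},
\end{align}
where $N_{\kk}=\alpha^\dagger_{\kk}\alpha_{\kk}-\beta^\dagger_{\kk}\beta_{\kk}$, and $\psi=\sum_{k<\Lambda}c_{\kk}$ is a bounded operator.
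We define
\begin{align}
|\xi\rangle=\psi|0\rangle,\qquad
R=\frac{1-|0\rangle\langle0|}{E-H_0},\qquad
\Phi=-\sum_{k<\Lambda}\frac1{k^2}-\psi R\psi^\dagger,\qquad
M=\frac{v}{4\pi}+\Phi .
\end{align}
Then $\langle\xi|\xi\rangle\le n$ and $\im\Phi\equiv(\Phi-\Phi^\dagger)/2i=\eta\,\psi RR^\dagger\psi^\dagger\ge0$.
Hence $\im M\ge y/4\pi$ and $\|M^{-1}\|\le4\pi/y$.
Since $-1/U-\psi(E-H_0)^{-1}\psi^\dagger=M-\G_0|\xi\rangle\langle\xi|$, the resolvent identity gives
\begin{align}
\G=\G_0+\G_0^2\,\langle\xi|\bigl(M-\G_0|\xi\rangle\langle\xi|\bigr)^{-1}|\xi\rangle
=\frac{1}{\G_0^{-1}-\langle\xi|M^{-1}|\xi\rangle}.
\end{align}
This proves Eqs.~(\ref{eq:Sigma}) and (\ref{eq:gamma}).

To compare $\Sigma$ with $\Sigma_T$, we take the one-hole vector $|\phi\rangle=\sum_{\q}\Gamma_{\q}\sqrt{n_{\q}}\,\beta^\dagger_{\q}|0\rangle$, with all majority momenta restricted by the cutoff.
The operator $R\psi^\dagger$ adds a particle $\kk$ with amplitude $\sqrt{1-n_{\kk}}/\Delta_{\kk\q}$.
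The operator $\psi$ then either removes this particle, which produces $\Pi_{\q}$, or adds a second hole.
Thus
\begin{align}
M|\phi\rangle=|\xi\rangle+|\chi\rangle,\qquad
|\chi\rangle=-\sum_{\kk,\q,\q'}\sqrt{(1-n_{\kk})n_{\q}n_{\q'}}\,\frac{\Gamma_{\q}}{\Delta_{\kk\q}}\,\beta^\dagger_{\q'}\alpha^\dagger_{\kk}\beta^\dagger_{\q}|0\rangle .
\end{align}
In the same way $M^\dagger|\tilde\phi\rangle=|\xi\rangle+|\tilde\chi\rangle$, where the tilde denotes complex-conjugated amplitudes.
We have $\langle\xi|\phi\rangle=\Sigma_T$, and $\langle\tilde\phi|\chi\rangle=0$ because the numbers of holes differ.
As in Kato's identity of scattering theory~\cite{Kato:1951}, the error is then quadratic in the residual:
\begin{align}
\Sigma=\langle\xi|\phi\rangle-\bigl(\langle\tilde\phi|M-\langle\tilde\chi|\bigr)M^{-1}|\chi\rangle
=\Sigma_T+\langle\tilde\chi|M^{-1}|\chi\rangle .
\end{align}
The norm of the residual is
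\begin{align}
\|\chi\|^2=\|\tilde\chi\|^2=\sum_{\kk}(1-n_{\kk})\Biggl[\langle\xi|\xi\rangle\sum_{\q}n_{\q}\Bigl|\frac{\Gamma_{\q}}{\Delta_{\kk\q}}\Bigr|^2-\Bigl|\sum_{\q}n_{\q}\frac{\Gamma_{\q}}{\Delta_{\kk\q}}\Bigr|^2\Biggr].
\end{align}
We drop the negative term and use $\im\Pi_{\q}=\eta\sum_{\kk}(1-n_{\kk})/|\Delta_{\kk\q}|^2$ to obtain
\begin{align}\label{eq:W}
|\Sigma-\Sigma_T|\le\frac{\gamma W}{\eta},\qquad
W\equiv\sum_{\q}n_{\q}|\Gamma_{\q}|^2\im\Pi_{\q}\le|\im\Sigma_T|\le\gamma .
\end{align}

Without Pauli blocking and cutoff, $\Pi_{\q}$ becomes $\Pi^0_{\q}=-\sqrt{-\Omega}/4\pi$, where $\Omega=E+\epsilon_{\q}-(\p+\q)^2/4$.
Both the blocking and the cutoff can only reduce $\im\Pi_{\q}$, so that
\begin{align}\label{eq:dom}
|\Gamma_{\q}|\le\frac{4\pi}{y},\qquad
0\le\im\Pi_{\q}\le\im\Pi^0_{\q}=\frac{\re\sqrt\Omega}{4\pi}\le\frac{\sqrt{|E|+\epsilon_{\q}}}{4\pi}.
\end{align}
The last step holds because $\re\sqrt\Omega$ increases with $\re\Omega$.
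These bounds do not involve $\Lambda$.
By dominated convergence, Eq.~(\ref{eq:W}) holds for $\Lambda\to\infty$, which proves Eq.~(\ref{eq:error}).

\section{\label{app:DOS}Two-body density of states}

The part of $\G$ linear in $n_{\q}$ is $\G_0^2\Sigma_1$, where
\begin{align}\label{eq:Sigma1}
\Sigma_1=\sum_{\q}\frac{n_{\q}}{v/4\pi+\Pi^0_{\q}}
\end{align}
contains the vacuum $T$ matrix.
We write $\sum_{\p}\G_0^2\Sigma_1=\sum_{\q}n_{\q}w$ and introduce
\begin{align}
k=\sqrt{2E},\qquad k_\pm=k\pm q,\qquad Q^2=k_+^2+k_-^2 .
\end{align}
Changing variables to $\bm P=\p+\q$ and integrating over the direction of $\bm P$, we find
\begin{align}\label{eq:w}
w=\frac{16}{\pi}\int_0^\infty\frac{P^2\,dP}{(P^2-k_+^2)(P^2-k_-^2)}\,\frac{1}{2v-\sqrt{P^2-Q^2}} .
\end{align}

Let $\im E>0$ and $\im v\ge0$.
In the fourth quadrant of the $P$ plane, $\im(P^2-Q^2)<0$.
The square root is analytic there and has a negative imaginary part, so the last denominator cannot vanish.
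We may therefore rotate the path to $P=-is$.
The only pole that can be crossed is $P=q-k$, where the square root equals $-ik_+$.
Letting $k$ approach the positive real axis, we obtain
\begin{align}\label{eq:wrot}
w=\frac{16}{\pi}\int_0^\infty\frac{s^2\,ds}{(s^2+k_+^2)(s^2+k_-^2)}\,\frac{1}{\sqrt{s^2+Q^2}-2iv}
+\frac{4(q-k)\,\theta(q-k)}{kq\,(k_+-2iv)} .
\end{align}

For real $v$, we put $D^2=Q^2+4v^2$ and use
\begin{align}
\int_0^\infty\frac{s^2\,ds}{(s^2+b_1^2)(s^2+b_2^2)(s^2+b_3^2)}=\frac{\pi}{2(b_1+b_2)(b_2+b_3)(b_3+b_1)}\qquad(b_i>0).
\end{align}
For $q<k$, this gives $\im w=8v/[k(D+k_+)(D+k_-)]$.
For $q>k$, it gives
\begin{align}
\im w=\frac{8v}{q(D+k_+)(D+|k_-|)}+\frac{8v|k_-|}{kq(D^2-k_-^2)}
=\frac{8v}{k(D+k_+)(D-|k_-|)},
\end{align}
where we used $k(D-|k_-|)+|k_-|(D+k_+)=q(D+|k_-|)$.
In both cases $\im w=8v/\{k[(D+k)^2-q^2]\}$, and $\rho_1=-\pi^{-1}\sum_{\q}n_{\q}\im w$ is Eq.~(\ref{eq:rho1}).

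The total weight of $\rho_1$ is the coefficient of $1/E$ in $\sum_{\q}n_{\q}w$ at large $E$.
Since $\int_0^\infty s^2(s^2+1)^{-2}(s^2+2)^{-1/2}ds=\pi/4-1/2$, Eq.~(\ref{eq:wrot}) gives $w\simeq(2-4/\pi)/E$, as quoted in Sec.~\ref{sec:result}.

Equation~(\ref{eq:wrot}) is a superposition of functions $1/(b-2iv)$ with $b\ge k>0$.
Each is bounded and analytic for $\im v\ge0$ and is reproduced by the average~(\ref{eq:average}).
At complex $v$ we therefore have
\begin{align}\label{eq:rho1bar}
-\frac1\pi\sum_{\q}n_{\q}\im w=\overline{\rho}_1(E)\qquad(E>0).
\end{align}

\section{\label{app:current}Bound on the averaged current}

Here we prove Eq.~(\ref{eq:main}).
We set $T=1$ and $z=z_+$, and we write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $z_0$.

We first move the energy integral away from the real axis.
Choose $\vartheta\in(0,\pi/4]$ such that $\ln(2z_0)\tan\vartheta\le\pi/2$.
In the sector $|\arg E|\le\vartheta$, either $|ze^{-E}|\le1/2$ or $|\im E|\le\pi/2$.
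In both cases $|1+ze^{-E}|\ge1/2$.
The function $K(E)=\sqrt{2E}f_+(E)/(2\pi^2)$ is thus analytic in the sector, and
\begin{align}\label{eq:K}
|K(E)|\lesssim z\sqrt r\,e^{-r\cos\vartheta},\qquad r=|E| .
\end{align}
Let $\mathcal{L}$ be the ray $E=re^{i\vartheta}$, $0<r<\infty$.
For real $E'$, Cauchy's formula on the boundary of the sector reads
\begin{align}
\rho_0(E')f_+(E')=-\frac1\pi\im\int_{\mathcal L}dE\,\frac{K(E)}{E-E'} .
\end{align}
We insert this into Eq.~(\ref{eq:Ipol}) and use Eq.~(\ref{eq:Poisson}) to obtain
\begin{align}\label{eq:ray}
\overline{I}_\mathrm{spin}-I_0=-4t^2\im\int_{\mathcal L}dE\,K(E)\sum_{\p}(\G-\G_0),
\end{align}
with $\G$ taken at complex $v$.
The average commutes with $\sum_{\p}$ because spectral functions are positive.
The other interchanges are allowed by $|\G|\le1/\eta$ and by the absolute convergence shown below.

If $\G-\G_0$ is replaced by $\G_0^2\Sigma_1$, the right-hand side of Eq.~(\ref{eq:ray}) equals $\overline{I}_1$.
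Indeed, $w$ is continuous up to the positive real axis and is $O(1/k)$ at threshold, so the ray can be turned back to the real axis, where Eq.~(\ref{eq:rho1bar}) applies.
It remains to estimate the contribution of $\G-\G_0-\G_0^2\Sigma_1$.

On $\mathcal L$, the self-energies satisfy
\begin{subequations}
\begin{align}
|\Sigma|,\ |\Sigma_1|,\ |\Sigma_H|&\le\gamma,\label{eq:e1}\\
|\Sigma-\Sigma_1|&\lesssim\gamma^2\bigl[1+\delta(1+\sqrt r)/r\bigr],\label{eq:e2}\\
|\Sigma_1-\Sigma_H|&\lesssim\gamma\delta\,(1+\sqrt r+p).\label{eq:e3}
\end{align}
\end{subequations}
Equation~(\ref{eq:e1}) follows from Eq.~(\ref{eq:gamma}) and $\im\Pi^0_{\q}\ge0$.
For the other two, note that $n_{\q}/z=1/(e^{\epsilon_{\q}}+z)$ and its derivatives decay like a Gaussian, uniformly for $z\le z_0$, and that $z\lesssim n$.
Hence $\sum_{\q}n_{\q}q\lesssim n$, and the Fourier transform $\tilde n$ of $n_{\q}$ obeys $\int d^3s\,|\tilde n(\bm s)|/s\lesssim n$.
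Since $\Delta_{\kk\q}=\Omega-[\kk-(\p+\q)/2]^2$, the Fourier transform of $1/\Delta_{\kk\q}$ with respect to $\kk$ has modulus $|e^{-\sqrt{-\Omega}s}|/(4\pi s)\le1/(4\pi s)$.
It follows that
\begin{align}
|\Pi_{\q}-\Pi^0_{\q}|=\Bigl|\sum_{\kk}\frac{n_{\kk}}{\Delta_{\kk\q}}\Bigr|\lesssim n,
\qquad |\Sigma_T-\Sigma_1|\lesssim n^2\Bigl(\frac{4\pi}{y}\Bigr)^2=\gamma^2 .
\end{align}
Equation~(\ref{eq:dom}) gives $W\lesssim\gamma(1+\sqrt r)/y$.
Together with $W\le\gamma$, this means $W\lesssim\gamma\delta(1+\sqrt r)$, and Eq.~(\ref{eq:W}) with $\eta=r\sin\vartheta$ then yields Eq.~(\ref{eq:e2}).
Finally, $|\Sigma_1-\Sigma_H|\le(4\pi/y)^2\sum_{\q}n_{\q}|\Pi^0_{\q}|$ proves Eq.~(\ref{eq:e3}) for $y\ge1$, while for $y<1$ it follows from Eq.~(\ref{eq:e1}).

On the ray we also have $|\G_0|\lesssim1/(r+\epsilon_{\p})$, so that
\begin{align}\label{eq:sums}
\sum_{\p}|\G_0|^\ell\lesssim r^{3/2-\ell}\quad(\ell=2,3,4),\qquad \sum_{\p}p\,|\G_0|^3\lesssim r^{-1}.
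\end{align}
We split the ray at $r_0=2\gamma/\sin\vartheta$.

Consider first $r<r_0$.
For $\epsilon_{\p}\le2(r_0+\gamma)$ we use $|\G|,|\G_0|\le1/\eta$.
For larger $\epsilon_{\p}$ we use $|\G-\G_0|=|\G\Sigma\G_0|\le4\gamma/\epsilon_{\p}^2$.
This gives
\begin{align}
\sum_{\p}\bigl|\G-\G_0-\G_0^2\Sigma_1\bigr|\lesssim\frac{\gamma^{3/2}}{r}+\sqrt\gamma+\frac{\gamma}{\sqrt r}.
\end{align}
After multiplication by Eq.~(\ref{eq:K}) and integration up to $r_0$, each term contributes $\lesssim z\gamma^2$.

For $r>r_0$, we have $\gamma|\G_0|\le1/2$ and hence $|\G|\le2|\G_0|$.
Iterating the Dyson equation gives the identity
\begin{align}\label{eq:Dyson}
\G-\G_0-\G_0^2\Sigma_1=\G_0^3\Sigma_H^2
+\G_0^2\bigl[1+\G_0(\Sigma+\Sigma_1)\bigr](\Sigma-\Sigma_1)
+\G_0^3(\Sigma_1^2-\Sigma_H^2)+\G_0^3\,\G\,\Sigma^3 .
\end{align}
The square bracket is at most $2$ in modulus.
We sum the moduli of the last three terms over $\p$ and multiply by $|K|$.
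By Eqs.~(\ref{eq:e1})--(\ref{eq:e3}) and (\ref{eq:sums}), the results are bounded by a constant times $ze^{-r\cos\vartheta}$ times
\begin{align}
\gamma^2\Bigl[1+\delta\,\frac{1+\sqrt r}{r}\Bigr],\qquad
\gamma^2\delta\,\frac{1+\sqrt r}{r},\qquad
\frac{\gamma^3}{r^2},
\end{align}
respectively.
Their integrals over $r>r_0$ are $\lesssim z\gamma^2[1+\delta\ln(1/\gamma)]$.

For the first term of Eq.~(\ref{eq:Dyson}), we use $\sum_{\p}\G_0^3=i\sqrt{2E}/(16\pi E^2)$, which gives $K\sum_{\p}\G_0^3=if_+(E)/(16\pi^3E)$.
Its contribution to Eq.~(\ref{eq:ray}) is
\begin{align}
-\frac{t^2}{4\pi^3}\re\Bigl[\Sigma_H^2\int_{r_0}^\infty\frac{dr}{r}f_+(re^{i\vartheta})\Bigr]
=-\frac{t^2f_+(0)}{4\pi^3}\re(\Sigma_H^2)\ln\frac1\gamma+O(t^2z\gamma^2),
\end{align}
because $|f_+(E)-f_+(0)|\lesssim zr$ and $|f_+(E)|\le2ze^{-r\cos\vartheta}$.
Collecting the terms and restoring $m$ and $T$ gives Eq.~(\ref{eq:main}).

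\section{\label{app:virial}Virial coefficient of the current}

We again set $m=T=1$, so that $x=1/a$.
In terms of the spectra $\rho^>_\pm=(1-f_\pm)\rho_\pm$ for adding an atom, Eq.~(\ref{eq:I}) reads
\begin{align}
\Is=4\pi t^2(z_+-z_-)\int dE\,e^{-E}\rho_+^>(E)\rho_-^>(E).
\end{align}
To first order in the fugacities, the thermal trace for $\rho^>_\pm$ contains at most one atom.
An atom of the same spin acts only through Pauli blocking.
An atom of the opposite spin gives the two-body problem of Appendix~\ref{app:DOS}; with Boltzmann occupations, Eq.~(\ref{eq:Sigma1}) is the known leading virial self-energy~\cite{Sun:2015,Mulkerin:2019}.
Therefore
\begin{align}
\rho_\pm^>=\rho_0(1-z_\pm e^{-E})+z_\mp\hat\rho_1+\cdots,
\end{align}
where $\hat\rho_1$ is $\rho_1$ with $n_{\q}=e^{-\epsilon_{\q}}$.
Using $\rho_0^2=E\theta(E)/(2\pi^4)$, we obtain Eq.~(\ref{eq:virial}) with
\begin{align}
\kappa=2\pi^4\int_0^\infty dE\,e^{-E}\rho_0\hat\rho_1
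=-\frac{4x}{\pi}\int_0^\infty dk\int_0^\infty dq\,\frac{kq^2e^{-(k^2+q^2)/2}}{(D+k)^2-q^2}.
\end{align}
This form shows that $\kappa$ has the sign of $-x$.

To evaluate the integral, we write $2q/[(D+k)^2-q^2]=1/(D+k_-)-1/(D+k_+)$ and combine the two terms by extending $q$ to the whole real line.
With $1/(D+k_-)=(D-k_-)/(k_+^2+4x^2)$, we get
\begin{align}
\kappa=-\frac{x}{4\pi}\int_{k_++k_->0}dk_+dk_-\,\frac{(k_+^2-k_-^2)(D-k_-)}{k_+^2+4x^2}\,e^{-Q^2/4}.
\end{align}
The term containing $D$ is even under $k_\pm\to-k_\pm$ and equals half of its integral over the plane.
The angular average of $1/(k_+^2+4x^2)$ is $1/(2|x|D)$, so this term gives
\begin{align}
\pi\int_0^\infty dQ\,Q\,e^{-Q^2/4}\Bigl[2D-\frac{Q^2+8x^2}{2|x|}\Bigr]
=\frac{4\pi}{|x|}\bigl[\sqrt\pi\,|x|\,\mathcal{E}(|x|)-1\bigr].
\end{align}
In the term containing $-k_-$, the integral over $k_-$ is elementary and leaves
\begin{align}
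8\int_{-\infty}^\infty dk_+\,\frac{e^{-k_+^2/2}}{k_+^2+4x^2}=\frac{4\pi}{|x|}\,\mathcal{E}\bigl(\sqrt2|x|\bigr).
\end{align}
The sum of the two gives Eq.~(\ref{eq:kappa}).

It remains to show that $\Delta b_2-\kappa>0$.
For $x\ge0$ this follows from $\kappa\le0<\Delta b_2$.
For $x=-s\le0$, the representation $\mathcal{E}(s)=(2/\sqrt\pi)\int_0^\infty d\tau\,e^{-\tau^2-2s\tau}$ gives
\begin{align}
\Delta b_2-\kappa=\int_0^\infty d\tau\,e^{-2s\tau}F(\tau),\qquad
F(\tau)=e^{-\tau^2}\Bigl[2\tau-\sqrt{2/\pi}\,\bigl(e^{\tau^2/2}-1\bigr)\Bigr].
\end{align}
The bracket is concave, vanishes at $\tau=0$ with positive slope, and is negative at large $\tau$.
Thus $F$ changes sign exactly once, from positive to negative, at some $\tau_0>0$.
Consequently $\Delta b_2-\kappa\ge e^{-2s\tau_0}\int_0^\infty F\,d\tau=e^{-2s\tau_0}/\sqrt2>0$.

\end{document}
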